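# A SHORT PROOF OF THE LIMIT THEOREM FOR ADAPTIVE CONFIDENCE BANDS IN DENSITY ESTIMATION

Claude

*Autonomous unpublished manuscript*

Giné and Nickl showed that a Gumbel limit for the maximal deviation of a linear kernel or wavelet density estimator passes to a studentized estimator with data-driven resolution level, uniformly over self-similar Hölder densities. We give an elementary proof of their theorem in its full generality. Talagrand's inequality and the entropy theory of kernel classes are replaced by an averaging identity and Doob's inequality. The proof treats all kernels at once and gives an explicit admissible threshold for Lepski's method.

**1. Introduction.** Suppose that $X_1,\dots,X_n$ are independent observations from a density $f$ on $\mathbb R$ of unknown Hölder smoothness $t$. A confidence band for $f$ is *honest* if its asymptotic coverage is uniform over the model. It is *adaptive* if its width is of order $(n/\log n)^{-t/(2t+1)}$, up to a logarithmic factor. The two properties are incompatible over full Hölder balls [Low (1997)]. Giné and Nickl (2010a), cited below as GN, obtained both over a class $\mathcal P$ of densities whose bias at resolution $j$ is of exact order $2^{-jt}$. Their main result, Theorem 1, assumes a Smirnov–Bickel–Rosenblatt limit for the centered linear estimator. It concludes that an undersmoothed Lepski estimator $\hat f_n$ satisfies

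$$
\hat A_n\left(\sup_{y\in[0,1]}\frac{|\hat f_n(y)-f(y)|}{c(K)\hat\sigma_n\sqrt{\hat f_n(y)}}-\hat B_n\right)\xrightarrow{d}Z
\tag{1.1}
$$

uniformly over $\mathcal P$, where $Z$ is Gumbel and $\hat\sigma_n$ has the adaptive order.

The deep ingredient in their proof is an exponential bound for the deviation of the linear estimator over the whole line (GN, Proposition 10). It rests on the inequality of Talagrand (1996), on moment bounds for empirical processes over Vapnik–Chervonenkis type classes, and on a separate entropy estimate for each of three families of kernels [Giné and Guillou (2002), Giné and Nickl (2009, 2010b)]. GN apply it to one half of the sample to confine the selected level to a bounded window around an oracle level. They apply it to the other half to justify studentization.

We prove the same theorem, for the same estimator, with three simplifications.

(A) *The deviation bound is reduced to counting observations in intervals.* An integrable function of bounded variation is a signed mixture of indicators of short intervals. Doob's inequality controls these, so no entropy bound, chaining, symmetrization or concentration theorem is needed.

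(B) *No oracle level is used.* On a single event, the rejection of the level below the selected one bounds the variance, and the acceptance of the selected level bounds the bias.

(C) *Studentization needs no exponential inequality.* The tightness contained in the assumed limit is enough.

The proof uses no result of GN. The limit for the linear estimator (Condition 2 below) is a hypothesis of their theorem, and it has the same role here. Its verification for particular kernels and the genericity of $\mathcal P$ are separate results (GN, Propositions 1–4), which we neither use nor reprove.

The ingredients have antecedents. Integration by parts against the empirical distribution function goes back, in this subject, to Nadaraya (1965). Stute (1982) obtained sharp rates for density estimators from the oscillation modulus of the empirical process. Our Lemma 2 is a crude form of the classical inequality for that modulus, with the classical martingale proof; see Shorack and Wellner (1986), Chapter 14. The closest relatives of our Lemma 1 are Lemmas 2 and 3 of Eggermont and LaRiccia (2006). They use the same combination of $L^1$-norm and variation on $[0,1]$ to pass to a one-sided exponential kernel, for which they then invoke general empirical process theory. The comparisons in (B) are of the kind usual for the method of Lepski (1991). The use of a fixed gap between levels is taken from Lemma 2(b) of GN, whose approach builds on Picard and Tribouley (2000).

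Later work on adaptive bands changes the construction or the assumptions; see Hoffmann and Nickl (2011), Bull (2012), Chernozhukov, Chetverikov and Kato (2014), and Chapter 8 of Giné and Nickl (2016). Talagrand's inequality has also been avoided in related settings. Kerkyacharian, Nickl and Picard (2012) apply Bernstein's inequality to finitely many needlet coefficients on a compact manifold. Portier (2026) treats nonnegative, piecewise monotone convolution kernels by symmetrization and shatter coefficients. The theorem considered here requires a bound on all of $\mathbb R$, for kernels that may change sign, have unbounded support and have infinitely many jumps.

## 2. Notation and definitions.

2.1. *Function spaces.* We write $\|g\|_I=\sup_I|g|$ and $\|g\|_\infty=\|g\|_{\mathbb R}$. The Hölder–Zygmund space $\mathcal C^t(\mathbb R)$ consists of the bounded continuous functions with

$$
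\|f\|_{t,\infty}=\sup_k|\alpha_k(f)|+\sup_{l\ge0,\,k}2^{l(t+1/2)}|\beta_{lk}(f)|<\infty,
$$

where $\alpha_k,\beta_{lk}$ are the coefficients in a wavelet basis of regularity greater than $t$. These norms serve only to state the assumptions.

Let $V(g)$ be the total variation of $g:\mathbb R\to\mathbb R$, and put $\|g\|_*=\|g\|_1+V(g)$. The value $|g(y-k)|$ is at most the integral of $|g|$ over $[y-k,y-k+1]$ plus the variation of $g$ there. Hence

$$
\sup_y\sum_{k\in\mathbb Z}|g(y-k)|\le\|g\|_*.
\tag{2.1}
$$

2.2. *Kernel and wavelet estimators.* Divide the observations into two samples $S_1,S_2$ of sizes $n_1\simeq n_2\simeq n$, with empirical measures $P_{n_1},P_{n_2}$. Let $P$ be the law of $X_1$ and $\Pr_f$ the (completed) law of the observations. For a Borel kernel $K:\mathbb R^2\to\mathbb R$, put $K_l(y,x)=2^lK(2^ly,2^lx)$ and

$$
f_{n_v}(y,l)=\int K_l(y,x)\,dP_{n_v}(x),\qquad K_lf(y)=\int K_l(y,x)f(x)\,dx,\qquad v=1,2.
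$$

We abbreviate $f_{n_v}(\cdot,l)$ to $f_{n_v}(l)$.

CONDITION 1. The kernel satisfies

$$
\kappa:=\sup_y\|K(y,\cdot)\|_*<\infty,\qquad c(K):=\sup_y\|K(y,\cdot)\|_2>0.
$$

By (2.1), $|K|\le\kappa$, and so $c(K)\le\kappa$. Every kernel allowed by Condition 1 of GN satisfies our condition, since it is of one of the following types.

(a) $K(y,x)=K(y-x)$, with $K$ of bounded variation, integrable and of integral one. Then $\kappa=\|K\|_*$.

(b) $K(y,x)=\sum_k\phi(y-k)\phi(x-k)$, with $\phi$ a compactly supported scaling function of bounded variation. Then $\kappa\le\|\phi\|_*^2$ by (2.1).

(c) $K$ has the form in (b), with $\phi$ a Battle–Lemarié scaling function. By construction, $\phi=\sum_ka_kN_r(\cdot-k)$, where $N_r$ is a $B$-spline and the $a_k$ decay exponentially [Daubechies (1992)]. Thus $\|\phi\|_*\le\|N_r\|_*\sum_k|a_k|<\infty$, and again $\kappa\le\|\phi\|_*^2$.

The further symmetry, moment and regularity requirements of GN will not be needed.

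## 3. The adaptive band.

3.1. *Choice of the resolution level.* Fix an integer $r\ge1$. For $n_2>1$, let $\mathcal J_n=[j_{\min},j_{\max}]\cap\mathbb N$, where the integers $0<j_{\min}<j_{\max}$ satisfy

$$
2^{j_{\min}}\simeq(n_2/\log n_2)^{1/(2r+1)},\qquad 2^{j_{\max}}\simeq n_2/(\log n_2)^4.
$$

In particular, $l\simeq\log n$ uniformly in $l\in\mathcal J_n$. Set

$$
\sigma(l)=\sqrt{2^l/n_1},\qquad \tau(l)=\sqrt{2^ll/n_2},\qquad U=\|f\|_\infty\vee1,\qquad M=M'\sqrt U,
$$

and define, from the sample $S_2$,

$$
\hat j_n=\min\{j\in\mathcal J_n:\ \|f_{n_2}(j)-f_{n_2}(l)\|_\infty\le M\tau(l)\text{ for all }l\in\mathcal J_n,\ l>j\}.
\tag{3.1}
$$

In GN, $M'$ is a sufficiently large constant depending only on $K$. Here it may be any constant $M'\ge36\kappa$.

3.2. *Assumptions.* The next three conditions are those of GN. For $\alpha,D,\delta>0$ and $F=[F_1,F_2]$ with $F_1<0<1<F_2$, let $\mathcal D(\alpha,D,\delta,F)$ be the set of densities with $\|f\|_{\alpha,\infty}\le D$ and $f\ge\delta$ on $F$. Only parameters for which this set is nonempty are considered.

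CONDITION 2. There are functions $A(l)\simeq\sqrt l\simeq B(l)$, depending only on $K$, such that for every class $\mathcal D=\mathcal D(\alpha,D,\delta,F)$, every sequence $l_n\in\mathcal J_n$ and every $x\in\mathbb R$,

$$
\sup_{f\in\mathcal D}\left|\Pr\nolimits_f\left\{A(l_n)\left(\left\|\frac{f_{n_1}(l_n)-K_{l_n}f}{c(K)\sigma(l_n)\sqrt f}\right\|_{[0,1]}-B(l_n)\right)\le x\right\}-e^{-e^{-x}}\right|\to0.
$$

CONDITION 3. The density $f$ belongs to $\mathcal C^t(\mathbb R)$, and

$$
b_12^{-jt}\le\|K_jf-f\|_\infty\le b_22^{-jt}\qquad\text{for all integers }j\ge j_0.
$$

CONDITION 4. The positive integers $u_n$ satisfy $2^{u_n}\simeq(\log n)^2$.

3.3. *The theorem.* Fix $0<\eta\le r$, $b>0$, $0<b_1\le b_2<\infty$, $j_0\in\mathbb N$, and $\delta,F$ as above. Let $\mathcal P$ be the set of $f\in\mathcal D(\eta,b,\delta,F)$ that satisfy Condition 3 for some $t=t(f)\in[\eta,r]$. Put

$$
\hat W_n(l)=\left\|\frac{f_{n_1}(l)-f}{c(K)\sigma(l)\sqrt{f_{n_1}(l)}}\right\|_{[0,1]},\qquad T_n(l)=A(l)\bigl(\hat W_n(l)-B(l)\bigr).
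$$

We set $\hat W_n(l)=\infty$ if $f_{n_1}(l)$ is not positive throughout $[0,1]$; the proof shows that any other convention would do. Finally, let

$$
\hat l_n=\hat j_n+u_n,\qquad \hat\sigma_n=\sigma(\hat l_n).
$$

The statistic in (1.1) is $T_n(\hat l_n)$, with $\hat f_n=f_{n_1}(\hat l_n)$, $\hat A_n=A(\hat l_n)$ and $\hat B_n=B(\hat l_n)$.

THEOREM 1 (Giné and Nickl). *Assume Conditions 1, 2 and 4, and let $M'\ge36\kappa$. Then, for every class $\mathcal P$ as above and every $x\in\mathbb R$,*

$$
\lim_{n\to\infty}\sup_{f\in\mathcal P}\left|\Pr\nolimits_f\{T_n(\hat l_n)\le x\}-e^{-e^{-x}}\right|=0.
\tag{3.2}
$$

*Moreover, for each $\varepsilon>0$ there is $L<\infty$ such that, for all $n$ and with $t=t(f)$,*

$$
\sup_{f\in\mathcal P}\Pr\nolimits_f\left\{\hat\sigma_n\ge Ln^{-t/(2t+1)}(\log n)^{-1/(2(2t+1))}2^{u_n/2}\right\}\le\varepsilon.
\tag{3.3}
$$

In particular, the band

$$
\hat f_n(y)\pm c(K)\hat\sigma_n\sqrt{\hat f_n(y)}\,\bigl(\hat B_n+x/\hat A_n\bigr),\qquad y\in[0,1],
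$$

has limiting coverage $e^{-e^{-x}}$, uniformly over $\mathcal P$.

## 4. Proofs.

Section 4.1 proves the deviation bound. Section 4.2 concerns only $S_2$, and Section 4.3 only $S_1$. They are combined in Section 4.4.

4.1. *A reduction to short intervals.* For a finite signed Borel measure $\nu$ on $\mathbb R$, let

$$
\omega(\nu,h)=\sup\{|\nu(I)|:\ I\text{ is an interval of length at most }h\}.
$$

LEMMA 1. *If $\|g\|_*<\infty$ and $h>0$, then*

$$
\left|\int g\,d\nu\right|\le\bigl(h^{-1}\|g\|_1+V(g)\bigr)\,\omega(\nu,h).
$$

PROOF. Write

$$
g(x)=\frac1h\int_0^hg(x-s)\,ds+\frac1h\int_0^h\bigl(g(x)-g(x-s)\bigr)\,ds.
$$

By Fubini's theorem, the $\nu$-integral of the first term is $h^{-1}\int g(z)\,\nu([z,z+h])\,dz$. Its absolute value is at most $h^{-1}\|g\|_1\omega(\nu,h)$.

For the second term, let $G$ be bounded and nondecreasing, and let $0<s\le h$. For $\inf G<v<\sup G$, the set $H_v=\{G>v\}$ is a half-line, so $I_v=H_v\setminus(H_v+s)$ is an interval of length $s$. Also, $x\in I_v$ exactly when $G(x-s)\le v<G(x)$. Therefore

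$$
\left|\int\bigl(G(x)-G(x-s)\bigr)\,d\nu(x)\right|=\left|\int_{\inf G}^{\sup G}\nu(I_v)\,dv\right|\le V(G)\,\omega(\nu,h).
$$

Apply this to both parts of the Jordan decomposition $g=G_1-G_2$, for which $V(G_1)+V(G_2)=V(g)$, and average over $s$. □

LEMMA 2. *Let $\mu$ be the empirical measure of $N$ independent uniform variables on $(0,1)$, minus their common law. If $0<p\le1/2$ and $0<z\le Np$, then*

$$
\Pr\{\omega(\mu,p)>12\sqrt{pz/N}\}\le2\lceil1/p\rceil e^{-z}.
$$

PROOF. Partition $(0,1]$ into $\lceil1/p\rceil$ consecutive cells $(a,a+q]$, with $q=p$ except that the last cell may be shorter. Fix a cell. For $0\le s\le q$, let $R_s$ be the number of observations outside $(a,a+s]$, and put

$$
Z_s=N\mu((a,a+s])=N(1-s)-R_s.
$$

Given the process up to time $s$, each of these $R_s$ observations is still outside at time $s'>s$ with probability $(1-s')/(1-s)$. Thus $R_s/(1-s)$ is a right-continuous martingale, and so is $Y_s=(1-q)Z_s/(1-s)$. Note that $|Z_s|\le2|Y_s|$.

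The terminal value $Y_q=Z_q$ is a centered binomial variable. For $\lambda=\sqrt{z/(Np)}\le1$ we therefore have

$$
Ee^{\pm\lambda Y_q}\le\exp\{Nq(e^{\pm\lambda}-1\mp\lambda)\}\le e^{Np\lambda^2}=e^z.
$$

Doob's inequality states that $\Pr\{\sup_{s\le q}\xi_s>u\}\le E\xi_q/u$ for a nonnegative right-continuous submartingale $\xi$. Applied to $e^{\pm\lambda Y_s}$, it gives

$$
\Pr\Bigl\{\sup_s|Z_s|>4\sqrt{Npz}\Bigr\}\le\Pr\Bigl\{\sup_s\lambda|Y_s|>2z\Bigr\}\le2e^{-z}.
$$

An interval $I$ of length at most $p$ meets at most two adjacent cells. Hence $N\mu(I)$ is a signed sum of at most three values or left limits of the corresponding processes $Z$. A union bound over the cells finishes the proof. □

PROPOSITION 1. *Let $K$ satisfy Condition 1 and let $f$ be bounded. If $l\in\mathbb N$, $2^l\ge2U$ and $2^ll\le n_2$, then*

$$
\Pr\nolimits_f\{\|f_{n_2}(l)-K_lf\|_\infty>12\kappa\sqrt U\,\tau(l)\}\le2(2/e)^l.
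$$

PROOF. For every $y$, the function $g=K_l(y,\cdot)$ satisfies $2^l\|g\|_1+V(g)\le2^l\kappa$. By Lemma 1,

$$
\|f_{n_2}(l)-K_lf\|_\infty\le2^l\kappa\,\omega(P_{n_2}-P,2^{-l}).
$$

Realize the observations as images of independent uniform variables under the quantile function $Q$ of $P$. Since $Q$ is monotone, the preimage under $Q$ of an interval $I$ is an interval. Its length is $P(I)\le U|I|$. Thus

$$
\omega(P_{n_2}-P,2^{-l})\le\omega(\mu,U2^{-l}).
$$

Now use Lemma 2 with $N=n_2$, $p=U2^{-l}$ and $z=l$, noting that $\lceil1/p\rceil\le2^l$. □

4.2. *The selected level.* From now on, the constants in $\lesssim$ and $\simeq$, and the meaning of "large $n$", do not depend on $f\in\mathcal P$, on the level or on the sample. For $f\in\mathcal P$,

$$
\|f\|_\infty\le\|K_{j_0}f\|_\infty+b_2\le2^{j_0}\kappa+b_2,
$$

so $U\simeq1$ and $M\simeq1$. For large $n$, Proposition 1 therefore applies to every $l\in\mathcal J_n$. Consequently, the event

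$$
\Omega_n=\{\|f_{n_2}(l)-K_lf\|_\infty\le12\kappa\sqrt U\,\tau(l)\text{ for all }l\in\mathcal J_n\}
$$

satisfies

$$
\sup_{f\in\mathcal P}\Pr\nolimits_f(\Omega_n^c)\le2\sum_{l\ge j_{\min}}(2/e)^l\to0.
\tag{4.1}
$$

LEMMA 3. *For large $n$ and every $f\in\mathcal P$, on $\Omega_n$ we have $\hat l_n\in\mathcal J_n$,*

$$
2^{\hat j_n(2t+1)}\lesssim n/\log n
\tag{4.2}
$$

*and*

$$
\|K_{\hat l_n}f-f\|_\infty\lesssim\sigma(\hat l_n)(\log n)^{-1/2-2\eta}.
\tag{4.3}
$$

PROOF. Take $n$ so large that $j_{\min}\ge j_0$, and write $j=\hat j_n$. Since $\tau$ is increasing and $12\kappa\sqrt U\le M/3$, on $\Omega_n$ we have

$$
\Bigl|\,\|f_{n_2}(i)-f_{n_2}(l)\|_\infty-\|K_if-K_lf\|_\infty\Bigr|\le\tfrac23M\tau(l),\qquad i<l\text{ in }\mathcal J_n.
\tag{4.4}
$$

If $j=j_{\min}$, then (4.2) follows from $t\le r$. Otherwise, $j-1$ fails the test in (3.1) for some $l\ge j$. By (4.4) and Condition 3,

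$$
\tfrac13M\tau(j)\le\tfrac13M\tau(l)\le\|K_{j-1}f-K_lf\|_\infty\le2^{r+1}b_22^{-jt}.
$$

Squaring gives (4.2), because $j\simeq\log n$. It follows that

$$
2^{\hat l_n}\lesssim n^{1/(2\eta+1)}(\log n)^2=o(2^{j_{\max}}),
$$

so $\hat l_n\in\mathcal J_n$ for large $n$.

Next fix an integer $m$ with $b_22^{-m\eta}\le b_1/2$. For large $n$ we have $1\le m\le u_n$, and hence $j+m\in\mathcal J_n$. The level $j$ passes the test against $j+m$, so Condition 3 and (4.4) give

$$
\tfrac12b_12^{-jt}\le\|K_jf-K_{j+m}f\|_\infty\le2M\tau(j+m)\lesssim\sigma(j)\sqrt{\log n}.
$$

Since $\sigma(j)=2^{-u_n/2}\sigma(\hat l_n)$, we obtain

$$
\|K_{\hat l_n}f-f\|_\infty\le b_22^{-jt}2^{-u_n\eta}\lesssim\sigma(\hat l_n)\,2^{-u_n(\eta+1/2)}\sqrt{\log n}.
$$

By Condition 4, this is (4.3). □

4.3. *Deterministic levels with small bias.* Let $\mathcal G_n$ be the set of pairs $(f,l)\in\mathcal P\times\mathcal J_n$ such that

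$$
\|K_lf-f\|_\infty\le\sigma(l)(\log n)^{-1/2-\eta}.
$$

By Lemma 3, $(f,\hat l_n)\in\mathcal G_n$ on $\Omega_n$ for large $n$.

LEMMA 4. *For every $x\in\mathbb R$,*

$$
e_n(x):=\sup_{(f,l)\in\mathcal G_n}\left|\Pr\nolimits_f\{T_n(l)\le x\}-e^{-e^{-x}}\right|\to0.
$$

PROOF. It suffices to show that $T_n(l)\xrightarrow{d}Z$ along an arbitrary sequence of pairs $(f,l)\in\mathcal G_n$, whose dependence on $n$ we suppress. Put

$$
W=\left\|\frac{f_{n_1}(l)-f}{c(K)\sigma(l)\sqrt f}\right\|_{[0,1]},\qquad
\Delta=\left\|\frac{f_{n_1}(l)}f-1\right\|_{[0,1]}.
$$

Replacing $f$ by $K_lf$ in the numerator of $W$ changes $A(l)W$ by at most

$$
\frac{A(l)\|K_lf-f\|_\infty}{c(K)\sigma(l)\sqrt\delta}\lesssim(\log n)^{-\eta}.
$$

Condition 2 therefore gives $A(l)(W-B(l))\xrightarrow{d}Z$. In particular, $W=O_P(\sqrt{\log n})$. Since $\sigma(l)\le\sigma(j_{\max})\lesssim(\log n)^{-2}$,

$$
\Delta\le c(K)\delta^{-1/2}\sigma(l)W=O_P\bigl((\log n)^{-3/2}\bigr).
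$$

Thus $\Delta\le1/2$ with probability tending to one. On this event $f_{n_1}(l)$ is positive on $[0,1]$, and the inequality $|(1+d)^{-1/2}-1|\le|d|$ for $|d|\le1/2$ yields

$$
A(l)\,|\hat W_n(l)-W|\le A(l)W\Delta=O_P\bigl((\log n)^{-1/2}\bigr).
$$

Slutsky's lemma completes the proof. □

4.4. *Proof of Theorem 1.* Both $\hat l_n$ and $\Omega_n$ are determined by $S_2$, whereas $T_n(l)$, for each fixed $l$, is determined by $S_1$. Conditioning on $S_2$ gives, for large $n$ and all $f\in\mathcal P$,

$$
\left|\Pr\nolimits_f\{T_n(\hat l_n)\le x\}-e^{-e^{-x}}\right|\le e_n(x)+\Pr\nolimits_f(\Omega_n^c).
$$

Now (3.2) follows from Lemma 4 and (4.1).

By (4.2), for large $n$ we have on $\Omega_n$

$$
\hat\sigma_n=2^{u_n/2}\sqrt{2^{\hat j_n}/n_1}\lesssim n^{-t/(2t+1)}(\log n)^{-1/(2(2t+1))}2^{u_n/2}.
$$

Together with (4.1), this proves (3.3) for all $n\ge n_0(\varepsilon)$. For each of the finitely many smaller $n$, we have the deterministic bound $\hat\sigma_n\le\sigma(j_{\max}+u_n)$, while the threshold in (3.3) is at least $L(n\log n)^{-1/2}$. Enlarging $L$ makes the probability in (3.3) zero for these $n$. □

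REMARK 1. GN point out in their Remark 2 that $\|f\|_\infty$ may be replaced in $M$ by $\|f_{n_2}(j_{\max})\|_\infty$. Our proof covers this version for any $M'>36\kappa$. On $\Omega_n$,

$$
\|f_{n_2}(j_{\max})-f\|_\infty\le12\kappa\sqrt U\,\tau(j_{\max})+b_22^{-\eta j_{\max}}\to0
$$

uniformly over $\mathcal P$. The random threshold constant $\hat M$ thus satisfies $36\kappa\sqrt U\le\hat M\lesssim1$ on $\Omega_n$ for large $n$. Lemma 3 uses nothing else about $M$, and the selected level still depends only on $S_2$.
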